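\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Dt}{\D_{\mathrm{Tx}}}
\newcommand{\Dr}{\D_{\mathrm{Rx}}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\SU}{\mathsf{S}^{(\mathsf{U})}}
\newcommand{\Se}{\mathsf{S}^{(\mathsf{e})}}
\newcommand{\Smax}{\mathsf{S}_{\max}}
\newcommand{\RU}{R^{(\mathsf{U})}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tX}{\tilde{\mathbf{X}}}

\begin{document}

\title{Wyner's Symmetric Network with Random User Activity and Heterogeneous Delay Constraints:\\ A Short Proof and the Exact Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
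\maketitle

\begin{abstract}
Nikbakht, Wigger, Shamai, Gorce and Poor gave an inner bound on the per-user multiplexing gain (MG) region of Wyner's symmetric network with randomly active users. In their Model~1, every active user has delay-tolerant data and some also have delay-sensitive data. Only the delay-tolerant data may use the $\D$ available rounds of transmitter and receiver cooperation. We give a short, self-contained proof of this bound. One linear scheme, decoded by inverting a matrix, serves all arrival patterns, and its average performance is computed with geometric series. The region obtained is strictly larger than the original one. A separate converse, which the inner bound does not need, shows that it is the entire fundamental MG region for every even $\D\ge2$.
\end{abstract}

\section{Introduction}
In a large wireless network, only some devices transmit in a given block, and their data differ in urgency. Ultra-reliable low-latency communication (URLLC) messages must be sent and decoded at once. Enhanced mobile broadband (eMBB) messages can wait while neighboring transmitters (Txs) and receivers (Rxs) cooperate. The main theorem of Nikbakht, Wigger, Shamai, Gorce and Poor \cite[Theorem~1]{NWSGP} shows that on Wyner's symmetric network the URLLC messages cost very little total multiplexing gain (MG).\footnote{All references to \cite{NWSGP} are to its arXiv version, the only version compared here.} This paper gives a simpler proof of that theorem.

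\subsection{Random User Activity}
Wyner-type networks with randomly active users and a single traffic class were analyzed in \cite{LevyShamai}. Mixed-delay traffic was added in \cite{ITW20}, with cooperation at the Rxs only. Closest to the present paper are \cite{ITW21} and \cite{NWSGP}, which allow a total of $\D$ cooperation rounds on the two sides. Both give inner and outer bounds that agree when all users are active or when $\D\to\infty$, and that leave a gap in general.

\subsection{Heterogeneous Delay Traffic and Cooperation}
The model with a limited number of cooperation rounds is due to \cite{WTS}, and mixed delays in Wyner networks were studied in \cite{ISIT18,CoMP}. The scheme of \cite{CoMP} underlies both \cite{ITW21} and \cite{NWSGP}. In it, URLLC Txs precancel quantized eMBB signals, and eMBB Rxs subtract decoded URLLC codewords. A master Rx then collects quantized outputs, decodes them and returns the messages. Whether these steps fit into $\D$ rounds depends on where the URLLC users are. The proof in \cite{NWSGP} therefore switches between several message assignments and averages over them with the help of an appendix of summation identities.

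Two ideas from work on a single traffic class are useful here. In the clustered decoding of \cite{LLSW}, each Rx decodes from all outputs in a window around it. In \cite{EAV}, a message may be sent by a Tx with a different index.

\subsection{Contributions of this Work}
Our starting point is that, among $\D+1$ consecutive users, only the two end Rxs fail to collect all outputs in $\D-1$ rounds. We therefore let each end Tx carry eMBB data of its inner neighbor, so that the end Rxs never need to decode eMBB data. This has three consequences.
\begin{itemize}
\item One linear scheme works wherever the scheduled URLLC users are. It needs no quantization, no successive cancellation and no master Rx.
\item The average MG follows from the position of a single user among its active neighbors, through geometric series. This proves \cite[Theorem~1]{NWSGP} with a strictly better slope.
\item The new slope is optimal, so the gap between the bounds of \cite{NWSGP} closes.
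\end{itemize}
We retain the precancellation of \cite{CoMP}, and the odd/even URLLC schedule and the two silencing patterns of \cite{ITW21,NWSGP}. The converse adapts the reconstruction argument of \cite{LLSW} and adds one application of submodularity.

\subsection{Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:scheme} gives the scheme. Section~\ref{sec:results} states the results and completes the proof of the inner bound. Section~\ref{sec:concl} concludes, and the Appendix proves the converse.

\subsection{Notation}
Sets are calligraphic, matrices are sans serif, and sequences over time are boldface. We write $[a,b]$ for $\{a,\ldots,b\}$ and $\X_{\mathcal A}$ for $(\X_k)_{k\in\mathcal A}$. As in \cite{NWSGP}, $\D$ is a positive even integer. Throughout,
\begin{equation}
m\triangleq\D+2 .
\end{equation}

\section{Message Arrival and Communication Model}\label{sec:model}
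We use Model~1 of \cite{NWSGP}. There are $K$ Tx/Rx pairs, called users, on a line. Independently of the others, each user is active with probability $\rho$. An active user has an eMBB message, and with probability $\rho_f$ it also has a URLLC message, in which case we call it a \emph{URLLC user}. All terminals know the resulting \emph{pattern}. Messages are independent and uniform. The eMBB rates $R_k^{(\mathsf e)}$ may depend on the user and on the pattern, while the URLLC rate $\RU$ depends on neither.

Over a block of $n$ channel uses, Rx~$k$ observes
\begin{equation}\label{eq:channel}
\Y_k=h_{k-1,k}\X_{k-1}+h_{k,k}\X_k+h_{k+1,k}\X_{k+1}+\Z_k .
\end{equation}
The gains are fixed, the noises are i.i.d.\ standard Gaussian, and $\|\X_k\|^2\le n\Pw$. We have $\X_k=\mathbf 0$ if $k$ is inactive or lies outside $[1,K]$.

Adjacent active Txs, and adjacent active Rxs, are joined by noiseless links of unlimited capacity. In a cooperation round, a terminal may send any function of what it knows over these links. Communication proceeds in the following order, with $\Dt+\Dr=\D$.
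\begin{enumerate}
\item The Txs obtain their eMBB messages and cooperate for $\Dt$ rounds.
\item The URLLC messages arrive and the Txs transmit.
\item Each URLLC message is decoded from the output of its own Rx alone.
\item The Rxs cooperate for $\Dr$ rounds, and each then decodes its eMBB message.
\end{enumerate}

\begin{definition}
Rates are achievable for given $K$ and $\Pw$ if the probability of any decoding error can be made to vanish as $n\to\infty$. The \emph{fundamental MG region} $\mathcal S_1^\star(\D,\rho,\rho_f)$ is the closure of the set of pairs
\begin{equation}\label{eq:MG}
(\SU,\Se)=\lim_{K\to\infty}\lim_{\Pw\to\infty}\frac{1}{\frac12\log\Pw}
\left(\rho\rho_f\RU,\ \frac1K\,\mathbb E\bigg[\sum_{k\text{ active}}R_k^{(\mathsf e)}\bigg]\right)
\end{equation}
obtained from achievable rates.\footnote{Upper limits are used in \cite{NWSGP}. For our scheme the limits exist, and our converse holds along any subsequences common to the two coordinates.}
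\end{definition}

Two conditions on the gains will be used, the first for the inner bound and the second for the converse. Both hold for almost all gains.
\begin{itemize}
\item[G1:] The channel matrix of any $\ell\le\D+1$ consecutive users is invertible. In particular, $h_{k,k}\neq0$.
\item[G2:] The gains between adjacent users are nonzero.
\end{itemize}

\begin{remark}
Condition G1 is implicit in \cite{NWSGP}, where joint decoding is credited with MG $\ell$ on any such group of users. It cannot be dropped from the theorem, as Remark~\ref{rem:singular} shows.
\end{remark}

A \emph{subnet} is a maximal interval of active users. Different subnets neither interfere nor cooperate. The users of a subnet of length $\ell$ have \emph{positions} $1,\ldots,\ell$, counted from the left. We call a subnet \emph{critical} if $m$ divides $\ell+1$ and some URLLC user in it has a position divisible by $m$.

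\section{Coding Scheme with Tx- and Rx-Cooperation}\label{sec:scheme}
We take $\Dt=1$ and $\Dr=\D-1$, and always cooperate in the same way. Each active Tx gives its eMBB message to its active neighbors. In every round, each active Rx forwards all the outputs it knows. It thus learns all outputs of its subnet within distance $\D-1$.

The only coding result we need is the point-to-point Gaussian coding theorem \cite[Ch.~9]{CT}: if every codeword has power at most $Q$ and the noise is i.i.d.\ Gaussian of variance $\sigma^2$, then all rates below $\frac12\log(1+Q/\sigma^2)$ are achievable. By a \emph{stream} we mean an independent piece of a message that is delivered reliably at rate $\frac12\log\Pw-O(1)$.

\subsection{A Basic Scheme for One Cluster}
A \emph{cluster} is an interval of at most $\D+1$ active users such that the Txs just outside it are silent.

\begin{lemma}\label{lem:cluster}
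Assume G1. Let $\mathcal F$ be a set of pairwise nonadjacent URLLC users in a cluster of length $\ell$. Then the cluster can carry $\ell$ streams: one URLLC stream for each user in $\mathcal F$, and $\ell-|\mathcal F|$ eMBB streams.
\end{lemma}

\begin{IEEEproof}
Number the users of the cluster $1,\ldots,\ell$.

\emph{1) Message assignment.} Tx~$k$ is responsible for one stream, with codeword $\V_k$. For $k\in\mathcal F$, this stream is its URLLC message. For $k\notin\mathcal F$, it is a piece of the eMBB message of user
\begin{equation}
o(k)\triangleq\begin{cases}2,&\ell=\D+1\text{ and }k=1,\\ \ell-1,&\ell=\D+1\text{ and }k=\ell,\\ k,&\text{otherwise.}\end{cases}
\end{equation}
In each case, $o(k)$ is within distance $1$ of $k$ and of the neighbors of $k$ in the cluster, so all these Txs know $\V_k$. Also, $o(k)$ is within distance $\D-1$ of every user of the cluster, so Rx~$o(k)$ learns $\Y_{[1,\ell]}$.

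\emph{2) Encoding.} Put $\V_0=\V_{\ell+1}=\mathbf 0$ and send
\begin{equation}\label{eq:precode}
\X_k=\begin{cases}\V_k,&k\notin\mathcal F,\\
\V_k-h_{k,k}^{-1}\big(h_{k-1,k}\V_{k-1}+h_{k+1,k}\V_{k+1}\big),&k\in\mathcal F.\end{cases}
\end{equation}
This is possible because the neighbors of a user in $\mathcal F$ are not in $\mathcal F$. Write \eqref{eq:precode} as $\X_{[1,\ell]}=\mathsf T\V_{[1,\ell]}$. If the users outside $\mathcal F$ are listed first, $\mathsf T$ is triangular with unit diagonal, so it is invertible. The power constraint holds if the codewords have power at most $\Pw/t^2$, where $t$ is the largest absolute row sum of $\mathsf T$.

\emph{3) Decoding.} For $k\in\mathcal F$, Rx~$k$ observes $\Y_k=h_{k,k}\V_k+\Z_k$ and needs no cooperation. For $k\notin\mathcal F$, Rx~$o(k)$ computes the $k$-th row of
\begin{equation}
(\mathsf H\mathsf T)^{-1}\Y_{[1,\ell]}=\V_{[1,\ell]}+(\mathsf H\mathsf T)^{-1}\Z_{[1,\ell]},
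\end{equation}
where $\mathsf H$ is the channel matrix of the cluster. Each codeword thus reaches its intended Rx in Gaussian noise that is i.i.d.\ over time, with a variance that does not depend on $\Pw$. The coding theorem and a union bound finish the proof.
\end{IEEEproof}

A user may own several eMBB streams or none. The model allows this, since the eMBB rates can be chosen freely and only their sum enters \eqref{eq:MG}.

\subsection{Adaptation to Random Arrivals}
\begin{lemma}\label{lem:subnet}
Assume G1 and let $s\in[0,\frac12]$. For every pattern, all URLLC messages can be sent at MG $s$ while each subnet of length $\ell$ attains the sum MG
\begin{equation}\label{eq:subnet}
\ell-\lfloor\ell/m\rfloor-s\cdot\mathbf 1\{\text{the subnet is critical}\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Divide the block into three phases of relative lengths $s$, $s$ and $1-2s$. Schedule the URLLC messages at odd positions in Phase~1, those at even positions in Phase~2, and none in Phase~3. In each phase, silence the Txs at positions $m,2m,\ldots$, with one exception: if a subnet has a URLLC user at one of these positions, then in Phase~2 silence its positions $m-1,2m-1,\ldots$ instead.

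Since $m$ is even, no scheduled URLLC user is silenced. The remaining users form clusters, and scheduled URLLC users are nonadjacent, so Lemma~\ref{lem:cluster} gives one stream per remaining user. A subnet therefore carries $\ell-\lfloor\ell/m\rfloor$ streams in each phase, or $\ell-\lfloor(\ell+1)/m\rfloor$ when the exception applies. It loses one stream in Phase~2 exactly when it is critical, which gives \eqref{eq:subnet}.

The same cooperation rounds serve all three phases. For fixed $K$ there are finitely many patterns, so all streams can be given one common rate $\frac12\log\Pw-O(1)$. Hence $\RU$ is the same for all users and patterns.
\end{IEEEproof}

\section{Results for the Symmetric Wyner Network}\label{sec:results}
Let $\rho\in(0,1)$ and $\rho_f\in(0,1]$, and define
\begin{align}
\Smax&\triangleq\rho-\frac{(1-\rho)\rho^{\D+2}}{1-\rho^{\D+2}},\\
M^\star&\triangleq1+\frac{(1-\rho)^2\rho^{\D}}{\rho_f}\left(\frac1{1-\rho^{\D+2}}-\frac1{1-(1-\rho_f)\rho^{\D+2}}\right).\label{eq:Mstar}
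\end{align}

\begin{theorem}[Inner Bound]\label{thm:inner}
Under G1, the region $\mathcal S_1^\star(\D,\rho,\rho_f)$ contains every nonnegative pair with
\begin{equation}\label{eq:region}
\SU\le\frac{\rho\rho_f}{2}\qquad\text{and}\qquad\Se+M^\star\SU\le\Smax .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $N_K$ be the number of active users whose position is not divisible by $m$, and let $C_K$ be the number of critical subnets. Summing \eqref{eq:subnet} over the subnets gives the total MG $N_K-sC_K$.

User $k$ is active and has position $j$ with probability $(1-\rho)\rho^j$ for $1\le j<k$, and with probability $\rho^k$ for $j=k$. As $k\to\infty$, the probability that it is counted in $N_K$ therefore tends to
\begin{equation}
\rho-\sum_{c\ge1}(1-\rho)\rho^{cm}=\Smax .
\end{equation}
A user $k<K$ ends a critical subnet exactly when, for some $c\geq 1$, its position is $cm-1$, user $k+1$ is inactive, and at least one of the $c-1$ positions $m,\ldots,(c-1)m$ holds a URLLC user. The probability of this event tends to
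\begin{equation}
\sum_{c\ge1}(1-\rho)^2\rho^{cm-1}\big(1-(1-\rho_f)^{c-1}\big)=\rho\rho_f(M^\star-1).
\end{equation}
Averaging over $k$ yields
\begin{equation}\label{eq:counts}
\frac{\mathbb E[N_K]}{K}\to\Smax\qquad\text{and}\qquad\frac{\mathbb E[C_K]}{K}\to\rho\rho_f(M^\star-1).
\end{equation}
For each $s\in[0,\frac12]$, the scheme thus achieves $\SU=\rho\rho_fs$ and $\SU+\Se=\Smax-(M^\star-1)\SU$. These pairs form the upper boundary of \eqref{eq:region}, and lowering the eMBB rates gives the rest.
\end{IEEEproof}

\begin{corollary}[Theorem 1 of \cite{NWSGP}]\label{cor:source}
Theorem~\ref{thm:inner} remains true with $M^\star$ replaced by
\begin{equation}\label{eq:Mold}
M^{(\mathrm A)}_{\mathrm{both},1}=1+\frac{(1-\rho)^2\rho^{\D}}{\rho_f}\left(\frac1{1-\rho^{\D+2}}-\frac{(1-\rho_f)^2}{1-(1-\rho_f)^2\rho^{\D+2}}\right).
\end{equation}
\end{corollary}

\begin{IEEEproof}
The last fraction in \eqref{eq:Mold} has a smaller numerator than the last fraction in \eqref{eq:Mstar}, and a denominator that is at least as large. Hence $M^{(\mathrm A)}_{\mathrm{both},1}>M^\star$.
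\end{IEEEproof}

This completes the proof of the main theorem of \cite{NWSGP}. The next result shows that the scheme cannot be improved.

\begin{theorem}[Outer Bound]\label{thm:outer}
Under G2, every pair in $\mathcal S_1^\star(\D,\rho,\rho_f)$ satisfies \eqref{eq:region}. Under G1 and G2, the fundamental MG region is therefore exactly the set of nonnegative pairs satisfying \eqref{eq:region}.
\end{theorem}

\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

The outer bound \cite[Theorem~2]{NWSGP} is \eqref{eq:region} with $M^\star$ replaced by $1$. It follows from Theorem~\ref{thm:outer}, because
\begin{equation}\label{eq:penalty}
M^\star-1=\frac{(1-\rho)^2\rho^{2\D+2}}{(1-\rho^{\D+2})\big(1-(1-\rho_f)\rho^{\D+2}\big)}>0 .
\end{equation}
This is the exact loss in sum MG per unit of URLLC MG. As $\D$ grows it decays like $\rho^{2\D}$, whereas the loss in \eqref{eq:Mold} decays like $\rho^{\D}$. For $\rho=0.8$, $\rho_f=0.6$ and $\D=10$, the two losses are about $0.00033$ and $0.0065$.

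\begin{remark}
The proofs also cover the extreme parameters. For $\rho=1$ there is a single subnet, so $N_K/K\to(\D+1)/(\D+2)$ and $C_K\le1$. Both theorems then hold with $\Smax=(\D+1)/(\D+2)$ and $M^\star=1$. For $\rho_f=0$ we have $\SU=0$ and $C_K=0$, and the largest $\Se$ is $\Smax$.
\end{remark}

\begin{remark}\label{rem:singular}
Suppose that all gains equal $1$, so that G2 holds and G1 fails. A subnet of length $2$ then has a channel matrix of rank one and sum MG at most $1$. Applying Lemma~\ref{lem:converse} to the other subnets gives $\Se\le\Smax-\rho^2(1-\rho)^2$. So Corollary~\ref{cor:source} is false without a condition on the gains.
\end{remark}

\section{Conclusions and Outlook}\label{sec:concl}
Once the end Txs of a cluster carry their neighbors' eMBB data, the inner bound of \cite{NWSGP} reduces to a matrix inversion and a count of silenced users. The resulting scheme is optimal. URLLC traffic lowers the sum MG only in critical subnets, where a URLLC message arrives at a Tx that would otherwise be silenced.

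The results of \cite{NWSGP} on its Model~2, on cooperation at the Rxs only, and on the hexagonal network are separate statements and are not reproved here. We also leave open the case of odd $\D$, which \cite{NWSGP} excludes as well. There the converse still applies, but the schedule of Lemma~\ref{lem:subnet} does not.

\appendix[Proof of Theorem~\ref{thm:outer}]
Assume G2. Fix $K\ge2$, $\Pw\ge1$, achievable rates, and a pattern of positive probability. Conditioned on this pattern, the error probability still vanishes. Consider one subnet and label its users by their positions $1,\ldots,\ell$, so that $\X_0=\X_{\ell+1}=\mathbf 0$. Let $W$ be the collection of its messages and $R_{\mathrm{sum}}$ the sum of their rates.

Put $L\triangleq\frac n2\log\Pw$. We write $a\lesssim b$ if $a\le b+\kappa n+o(n)$ as $n\to\infty$, where $\kappa$ depends only on $K$, $\D$ and the gains.

\subsection{Two Elementary Bounds}
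Let $\tX_k\triangleq\X_k+\tilde\Z_k$, where the $\tilde\Z_k$ are new independent standard Gaussian noises, and define
\begin{equation}
f(\mathcal A)\triangleq I(W;\tX_{\mathcal A})=h(\tX_{\mathcal A})-|\mathcal A|\,\tfrac n2\log(2\pi e),\qquad\mathcal A\subseteq[1,\ell].
\end{equation}
Because conditioning reduces entropy, $f$ is submodular:
\begin{equation}\label{eq:submod}
f(\mathcal A\cup\mathcal B)+f(\mathcal A\cap\mathcal B)\le f(\mathcal A)+f(\mathcal B).
\end{equation}
Since $f\ge0$, it is also subadditive.

Suppose that $\Q\in\mathbb R^d$ is a function of $W$ plus a standard Gaussian vector $\mathbf N$ independent of $(W,\Theta)$. For any estimate $\hat\Q$ computed from $\Theta$, the maximum-entropy property of the Gaussian law gives
\begin{equation}
I(W;\Q\mid\Theta)\le h(\Q-\hat\Q)-h(\mathbf N)\le\frac d2\log\frac{\mathbb E\|\Q-\hat\Q\|^2}{d}.
\end{equation}
We use this in two ways.
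\begin{itemize}
\item[B1:] With $\hat\Q=\mathbf 0$, it gives $f(\mathcal A)\lesssim|\mathcal A|L$ and $I(W;\Y_{\mathcal A})\lesssim|\mathcal A|L$.
\item[B2:] If $\Theta$ determines $\Q$ \emph{up to noise}, meaning up to linear combinations of noise sequences with coefficients fixed by the gains, then $I(W;\Q\mid\Theta)\lesssim0$.
\end{itemize}

\subsection{Converse Bound for One Subnet}
\begin{lemma}\label{lem:converse}
Every subnet satisfies
\begin{equation}
nR_{\mathrm{sum}}+n\RU\cdot\mathbf 1\{\text{the subnet is critical}\}\lesssim\big(\ell-\lfloor\ell/m\rfloor\big)L .
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{1) Rates.} The sequences $\tX_{[1,\ell]}$ determine $\Y_{[1,\ell]}$ up to noise. By Fano's inequality and B2,
\begin{equation}\label{eq:sumrate}
nR_{\mathrm{sum}}\lesssim I(W;\Y_{[1,\ell]})\le f([1,\ell])+I(W;\Y_{[1,\ell]}\mid\tX_{[1,\ell]})\lesssim f([1,\ell]).
\end{equation}
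Let $p$ be a URLLC user, and let $W'$ be $W$ without the URLLC message of $p$. Then $W'$ determines all inputs other than $\X_p$, so $(W',\tX_p)$ determines $\Y_p$ up to noise. In the same way,
\begin{equation}\label{eq:urate}
n\RU\lesssim I(W;\Y_p\mid W')\lesssim I(W;\tX_p\mid W')\le f(\{p\}).
\end{equation}

\emph{2) Windows.} This step adapts \cite{LLSW}. For $k\in[0,\ell]$, set
\begin{equation}
\mathcal O\triangleq[k-\D,\,k+\D+1]\cap[1,\ell],\qquad
\mathcal I\triangleq[k-\D-1,\,k+\D+2]\cap[1,\ell].
\end{equation}
Let $W_k$ consist of the URLLC messages of the users in $\{k,k+1\}\cap[1,\ell]$ and the eMBB messages of the subnet within distance $\Dt$ of these users. It determines $\X_k$ and $\X_{k+1}$. Each decoder depends only on outputs of the subnet within distance $\Dr$, so $W_k$ can be decoded from $\Y_{\mathcal O}$. By Fano's inequality, $H(W_k\mid\Y_{\mathcal O})=o(n)$.

Starting from $\X_k$ and $\X_{k+1}$, solve \eqref{eq:channel} at Rxs $k+1,k+2,\ldots$ for the next input on the right, and at Rxs $k,k-1,\ldots$ for the next input on the left. Condition G2 permits this. It shows that $(W_k,\Y_{\mathcal O})$ determines $\tX_{\mathcal I}$ up to noise. By B1 and B2,
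\begin{equation}\label{eq:window}
f(\mathcal I)\le I(W;\Y_{\mathcal O})+H(W_k\mid\Y_{\mathcal O})+I(W;\tX_{\mathcal I}\mid W_k,\Y_{\mathcal O})\lesssim|\mathcal O|L .
\end{equation}
Thus $f\lesssim2(m-1)L$ on any $2m$ consecutive users of the subnet. Taking $k=0$ or $k=\ell$ gives $f\lesssim(m-1)L$ on its first or last $m$ users. The first or last $jm$ users can be tiled by intervals of length $2m$ and, if $j$ is odd, one end interval of length $m$. Subadditivity gives
\begin{equation}\label{eq:ends}
f(\mathcal A)\lesssim j(m-1)L\quad\text{if $\mathcal A$ consists of the first or the last $jm$ users.}
\end{equation}

\emph{3) Conclusion.} If the subnet is not critical, apply \eqref{eq:ends} to the first $\lfloor\ell/m\rfloor m$ users and B1 to the others. This gives $f([1,\ell])\lesssim(\ell-\lfloor\ell/m\rfloor)L$, and \eqref{eq:sumrate} proves the claim.

If the subnet is critical, then $\ell=cm-1$ and there is a URLLC user $p=jm$. The intervals $[1,p]$ and $[p,\ell]$ have lengths $jm$ and $(c-j)m$, and they share only $p$. By \eqref{eq:sumrate}, \eqref{eq:urate}, \eqref{eq:submod} and \eqref{eq:ends},
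\begin{equation}
nR_{\mathrm{sum}}+n\RU\lesssim f([1,\ell])+f(\{p\})\le f([1,p])+f([p,\ell])\lesssim c(m-1)L .
\end{equation}
Since $c(m-1)=\ell-\lfloor\ell/m\rfloor$, the lemma follows.
\end{IEEEproof}

\subsection{Converse Bounds on the Per-User MGs}
Sum Lemma~\ref{lem:converse} over the subnets, divide by $n$, let $n\to\infty$ and average over the pattern. This gives
\begin{equation}
\mathbb E\bigg[\sum_{k\text{ active}}R_k^{(\mathsf e)}\bigg]+\big(K\rho\rho_f+\mathbb E[C_K]\big)\RU\le\mathbb E[N_K]\cdot\tfrac12\log\Pw+O(1).
\end{equation}
Divide by $\frac K2\log\Pw$, and let first $\Pw$ and then $K$ tend to infinity. By \eqref{eq:counts}, which does not involve the gains, $\Se+M^\star\SU\le\Smax$.

The bound on $\SU$ is a standard two-user argument; compare \cite{ISIT18}. Choose a pattern in which users $1$ and $2$ have URLLC messages $U_1$ and $U_2$, and let $W''$ collect the other messages of their subnet. The pair $(W'',U_1)$ determines every input of the subnet except $\X_2$. Since $h_{2,1}\ne0$, the triple $(W'',U_1,\Y_1)$ determines $\Y_2$ up to noise. By Fano's inequality, the chain rule, B1 and B2,
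\begin{align}
2n\RU&\lesssim I(U_1;\Y_1\mid W'')+I(U_2;\Y_1,\Y_2\mid W'',U_1)\notag\\
&\le I(W;\Y_1)+I(W;\Y_2\mid W'',U_1,\Y_1)\lesssim L .
\end{align}
As $\RU$ does not depend on the pattern, $\SU\le\rho\rho_f/2$. This proves Theorem~\ref{thm:outer}.

\end{document}
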